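\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{latexsym,amsmath,amsthm,amsfonts}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemref}{Lemma}
\renewcommand{\thelemref}{\Alph{lemref}}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\P{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\defn}{\medskip\noindent{\bf Definition:} }
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title{The Ergodic Processes that Preserve\\ Uniform Laws of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of functions that obeys the uniform law of large numbers under i.i.d.\ sampling from a distribution $\mu$ may fail to obey it under ergodic sampling from $\mu$. Absolute regularity of the sampling process is known to prevent such failures. We give a condition that is both necessary and sufficient. An ergodic process preserves every uniform law if and only if, by observing it at random times that do not bias its distribution, one can approximate in total variation an exchangeable sequence whose directing measure is absolutely continuous with respect to $\mu$. For an arbitrary ergodic process we obtain an exact formula for the worst limiting error over all Glivenko--Cantelli classes of $\mu$. A companion theorem determines when one process has smaller limiting error than another for every family. It follows that a Markov chain preserves every uniform law exactly when it is Harris recurrent on a set of full measure, and that the Glivenko--Cantelli classes of an ergodic real Gaussian process, however long its memory, are precisely those of its marginal. No smoothness or combinatorial conditions are imposed on the functions.
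\end{abstract}

\section{Introduction}

Let $\X$ be a complete separable metric space. By a {\em family} we mean a countable set $\F$ of Borel functions $f:\X\to[0,1]$; other uniformly bounded families are covered by rescaling. Let $\bX=(X_i)_{i\in\Z}$ be a stationary ergodic process in $\X$ with marginal distribution $\mu$, and write $\mu f=\int f\,d\mu$. The discrepancy of $\F$ on the first $n$ observations is
\[
\Gamma_n(\F:\bX)\ =\ \sup_{f\in\F}\Big|\frac1n\sum_{i=1}^n f(X_i)-\mu f\Big| .
\]
By subadditivity (Steele \cite{St78}), $\Gamma_n(\F:\bX)$ converges with probability one to the constant
\[
\Gamma(\F:\bX)\ =\ \lim_n \E\,\Gamma_n(\F:\bX)\ =\ \inf_n \E\,\Gamma_n(\F:\bX),
\]
called the {\em asymptotic discrepancy}. If it is zero, $\F$ is a Glivenko--Cantelli class for $\bX$. When the process is i.i.d.\ with marginal $\nu$ we write $\Gamma_n(\F:\nu)$ and $\Gamma(\F:\nu)$, and speak of Glivenko--Cantelli classes for $\nu$.

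The Glivenko--Cantelli classes for $\mu$ are completely described by theorems of Vapnik and Chervonenkis \cite{VC71,VC81} and Talagrand \cite{Ta87}. There are two ways to carry this theory over to dependent data. One may restrict the family and allow every ergodic process. This is the approach of Adams and Nobel \cite{AN10,ANgap}, who showed that finite VC or gap dimension suffices, and it was completed by van Handel \cite{vH13}. Alternatively, one may restrict the process and allow every Glivenko--Cantelli class. Here absolute regularity ($\beta$-mixing) is sufficient \cite{ND93} and ergodicity is not \cite{No95,AN13}. In this paper we find the exact condition. It concerns the samples that can be extracted from $\bX$ at random times.

\defn A random integer $\tau$, defined jointly with $\bX$, is {\em unbiased} if the shifted process $(X_{\tau+i})_{i\in\Z}$ has the same distribution as $\bX$. A distribution on $\X^m$ is {\em attainable} from $\bX$ if it is a limit in total variation of distributions of vectors $(X_{\tau_1},\ldots,X_{\tau_m})$, where each $\tau_j$ is unbiased. A random sequence $Z_1,Z_2,\ldots$ is attainable if the distribution of $(Z_1,\ldots,Z_m)$ is attainable for every $m$.

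\medskip

Constant times are unbiased, as are times independent of $\bX$, but an unbiased time may also depend on the entire sample path. The times $\tau_j$ need not be ordered or distinct. Recall that by de Finetti's theorem an exchangeable sequence in $\X$ is conditionally i.i.d.\ given a random probability measure $\rho$, its {\em directing measure}.

\defn The {\em singularity} of $\bX$ is
\[
\sigma(\bX)\ =\ \inf\ \P\{\rho\not\ll\mu\},
\]
where the infimum is over the directing measures $\rho$ of all exchangeable sequences attainable from $\bX$. (The sequence $X_0,X_0,\ldots$ is one of these.)

\medskip

The main result of the paper identifies $\sigma(\bX)$ with the largest error that dependence can cause.

\begin{thm}\label{Main}
For every stationary ergodic process $\bX$ with marginal $\mu$,
\[
\sup\big\{\,\Gamma(\F:\bX)\ :\ \Gamma(\F:\mu)=0\,\big\}\ =\ \sigma(\bX).
\]
The infimum defining $\sigma(\bX)$ is attained, and the supremum is unchanged if $\F$ is required to consist of indicators of open sets.
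\end{thm}

The case $\sigma(\bX)=0$ has several equivalent descriptions.

\begin{cor}\label{Equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every Glivenko--Cantelli class for $\mu$ is a Glivenko--Cantelli class for $\bX$.
\item[(b)] An exchangeable sequence with $\rho\ll\mu$ almost surely is attainable from $\bX$.
\item[(c)] For every $\epsilon>0$ there is $c<\infty$ such that, for every $m$, there are unbiased times $\tau_1,\ldots,\tau_m$ with
\[
\P\{(X_{\tau_1},\ldots,X_{\tau_m})\in B\}\ \le\ c^m\mu^m(B)+\epsilon\quad\mbox{for all Borel } B\subseteq\X^m .
\]
\item[(d)] For every $\epsilon>0$ there is $K<\infty$ such that, for every $m$, there is an $n$ with
\[
\E\,\Gamma_n(\F:\bX)\ \le\ K\,\E\,\Gamma_m(\F:\mu)+\epsilon\quad\mbox{for all families }\F .
\]
\end{enumerate}
\end{cor}

An absolutely regular process satisfies (c) with $c=1$ and widely spaced constant times. In general one cannot take $c=1$, nor times independent of $\bX$; see Example 1 in Section \ref{Ex}.

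Attainability also governs the comparison of two arbitrary processes. To {\em symmetrize} a measure or function on $\X^m$ is to average it over permutations of the coordinates.

\begin{thm}\label{Comp}
Let $\bX$ and $\bY$ be stationary ergodic processes with the same marginal $\mu$. If the symmetrized distribution of $(Y_1,\ldots,Y_m)$ is attainable from $\bX$ for every $m$, then $\Gamma(\F:\bX)\le\Gamma(\F:\bY)$ for every family $\F$. The converse holds if $\mu$ is non-atomic.
\end{thm}

\begin{cor}\label{Univ}
Suppose that for every $m$, (i) $\mu^m$ is attainable from $\bX$, and (ii) the distribution of $(X_1,\ldots,X_m)$ is absolutely continuous with respect to $\mu^m$. Then
\be\label{equal}
\Gamma(\F:\bX)\ =\ \Gamma(\F:\mu)\quad\mbox{for every family }\F .
\ee
Conversely, if $\P\{X_0=X_t\}=0$ for all $t\ge1$, then (\ref{equal}) implies (i) and (ii).
\end{cor}

When (\ref{equal}) holds, the i.i.d.\ criteria of \cite{VC81,Ta87}, applied to $\mu$, are necessary and sufficient for uniform convergence under $\bX$. The next two results treat some standard models.

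\begin{cor}\label{Markov}
Let $\bX$ be a stationary ergodic Markov chain. If for some $t\ge1$ the distribution of $(X_0,X_t)$ is not singular with respect to $\mu^2$, then $\sigma(\bX)=0$. Otherwise $\sigma(\bX)=1$.
\end{cor}

The first alternative is the classical one in which the chain is Harris recurrent on an absorbing set of full measure (see \cite[Chapter 3]{Re84}). The second includes every deterministic ergodic system with non-atomic $\mu$. It also includes the chain on $\{0,1\}^{\mathbb N}$ that replaces each coordinate, independently and with probability $1/2$, by a fresh fair bit. That chain has a spectral gap and is geometrically strong mixing.

\begin{cor}\label{Gauss}
The identity (\ref{equal}) holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\bX$ is a non-constant, real-valued, stationary ergodic Gaussian process.
\item[(b)] Given a stationary ergodic process $(S_i)$, the $X_i$ are independent with distributions $L(S_i,\cdot)$, where $L$ is a kernel dominated by a fixed $\sigma$-finite measure.
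\end{enumerate}
\end{cor}

\paragraph{Rates and Uncountable Families}

In Corollary \ref{Equiv}(d) the sample size $n$ does not depend on $\F$. Thus if $\sigma(\bX)=0$, families that share a rate of convergence under i.i.d.\ sampling also share one under $\bX$. By \cite{ABCH}, this applies to the families whose gap dimensions obey a common finite bound at each resolution. In addition, the proof that (b) implies (a) and (d) uses countability only to make suprema measurable, so it applies to image admissible Suslin families \cite{Du99}. The example in \cite{AN10,ANgap} showing that countability is needed for general ergodic processes is a rotation, for which $\sigma(\bX)=1$.

\subsection{Related Work}

Adams and Nobel established uniform laws under every ergodic process for countable VC classes \cite{AN10} and for families of finite gap dimension \cite{ANgap}, and connected these laws with bracketing \cite{AN12}. Van Handel \cite{vH13} proved that a separable bounded family has this property if and only if it is a Glivenko--Cantelli class for {\em every} distribution. These results do not apply to families that are Glivenko--Cantelli only for particular marginals. The sharp relation between the resolution of the gap dimension and the i.i.d.\ discrepancy is the subject of recent work \cite{AMMSW,AHMW}.

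The closest predecessor of Theorem \ref{Main} is the theorem of Nobel and Dembo \cite{ND93} that absolutely regular processes satisfy Corollary \ref{Equiv}(a). Peligrad \cite{Pe01} obtained an analogous result under a modified $\phi$-mixing condition. Rates under absolute regularity are given by Yu \cite{Yu94} and by Karandikar and Vidyasagar \cite{KV02}, and uniform laws for Harris chains by Levental \cite{Le88}. The positive half of Corollary \ref{Markov} is close to these results. In the other direction, Nobel \cite{No95} and Adams and Nobel \cite{AN13} constructed examples in which the i.i.d.\ theory fails under ergodic sampling. Pe\v skir and Weber \cite{PW94} characterized the uniform law for a given family and process through a total boundedness property of the sample averages themselves. We know of no earlier characterization of the processes that preserve all uniform laws.

Several ideas used below come from other sources. Unbiased times belong to the theory of shift coupling \cite{Th96}, and the name is taken from \cite{LMT14}. Theorem \ref{Comp} is a stationary analog of the comparison theorems of Blackwell \cite{Bl53} and Strassen \cite{Str65}, and like them it is proved by separation. The use of product measures of sets of tuples is modeled on Talagrand's stability criterion \cite{Ta87}. The obstruction caused by singular tuples is familiar from the orbit example of \cite{AN10} and from the ergodic theory of $U$-statistics \cite{ABDGHW}.

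\subsection{Overview}

The proof of Theorem \ref{Main} is a packing argument. We extract $m$-tuples from the sample path for as long as their distribution stays below $c^m\mu^m$ and no time is overused. If a positive fraction of the path can be used in this way for arbitrarily large $m$, an entropy bound produces an exchangeable limit with $\rho\ll\mu$. When nothing more can be extracted, all tuples of the remaining observations lie in sets of super-exponentially small measure. Neighborhoods of these observations form a family that i.i.d.\ samples cannot detect.

Section \ref{Pre} contains preliminaries. Section \ref{Out} states three propositions, which are proved in Sections \ref{PfUp}--\ref{PfDec} and combined in Section \ref{PfMain}. Theorem \ref{Comp} is proved in Section \ref{PfComp}, and Section \ref{Ex} is devoted to applications and examples. The logical structure is as follows.
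\[
\begin{array}{ccccccc}
\mbox{Theorem \ref{Main}}&\Leftarrow&\mbox{Proposition \ref{Up}}&+&\mbox{Proposition \ref{Thin}}&+&\mbox{Proposition \ref{Dec}}\\
&&\Uparrow&&&&\Uparrow\\
&&\mbox{Lemmas \ref{Avg}, \ref{Change}}&&&&\mbox{Lemmas \ref{Max}, \ref{Limit}, \ref{Complete}}\\[.08in]
\mbox{Theorem \ref{Comp}}&\Leftarrow&\mbox{Lemmas \ref{Avg}, \ref{Correct}}
\end{array}
\]

\section{Preliminaries}\label{Pre}

We take $\bX$ to be the coordinate process on $\Omega=\X^{\Z}$, with distribution $\P$ and left shift $T$. The symbols $\P$ and $\E$ are also used on extensions of this space. For $t\in\Z^m$ write $\omega_t=(\omega_{t_1},\ldots,\omega_{t_m})$, and define $X_\tau$ similarly. Let $[n]=\{1,\ldots,n\}$ and $\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. The total variation norm of a signed measure $\nu$ is $\|\nu\|$, and its positive part is $\nu_+$. Relative entropy is denoted by $D(\cdot\,\|\,\cdot)$. For a function or kernel $g$ on $\Omega$, let
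\[
A_ng\ =\ \frac1n\sum_{s=1}^n g\circ T^s .
\]
The attainable distributions on $\X^m$ form a closed set that is invariant under permutations of the coordinates. The set is also convex, since one can mix joint distributions of $(\bX,\tau)$. Every attainable distribution has marginals $\mu$.

\subsection{Unbiased Times}

The first lemma shows that a sample taken at unbiased times reproduces, on average, the empirical measure of the process.

\begin{lem}\label{Avg}
Let $\tau_1,\ldots,\tau_m$ be unbiased, let $\hat\nu=m^{-1}\sum_j\delta_{X_{\tau_j}}$, and let $\kappa(\omega)=\E[\hat\nu\mid\bX=\omega]$. Then $\E\|\mu_n-A_n\kappa\|\to0$ as $n\to\infty$.
\end{lem}

\pf By linearity we may take $m=1$. Let $p_t(\omega)=\P\{\tau=t\mid\bX=\omega\}$. The distribution of $T^\tau\bX$ has density $\sum_tp_t\circ T^{-t}$ with respect to $\P$, so this sum is one almost surely. Now
\[
nA_n\kappa(\omega)=\sum_{i\in\Z}a_i\,\delta_{\omega_i},\qquad a_i=\sum_{s=1}^np_{i-s}(T^s\omega)\le\sum_tp_t(T^{-t}T^i\omega)=1 ,
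\]
and $\sum_ia_i=n$. Hence $n\|\mu_n-A_n\kappa\|\le2\sum_{i\notin[n]}a_i$. The expectation of the right side is $2\sum_{s=1}^n\P\{s+\tau\notin[n]\}=2\,\E\min(|\tau|,n)=o(n)$. \qed

\subsection{Packings}

To build unbiased times in stages we need a notion of partial selection.

\defn A {\em packing} of order $m$ is a finite measure $\pi$ on $\Omega\times\Z^m$ of the form $\pi(d\omega\times\{t\})=p_t(\omega)\P(d\omega)$. Its {\em law} $Q_\pi$ is the image of $\pi$ under $(\omega,t)\mapsto\omega_t$. Its {\em load} is the function
\be\label{load}
w_\pi\ =\ \frac1m\sum_{j=1}^m\ \sum_{t\in\Z^m}p_t\circ T^{-t_j}.
\ee

The $j$th inner sum in (\ref{load}) is the density of the image of $\pi$ under $(\omega,t)\mapsto T^{t_j}\omega$. Law and load are linear in $\pi$, and the mass of $\pi$ equals $\|Q_\pi\|=\E w_\pi$. If $\tau_1,\ldots,\tau_m$ are unbiased, the distribution of $(\bX,\tau)$ is a packing with load one.

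A packing is {\em symmetric} if it is invariant under permutations of $t_1,\ldots,t_m$. Averaging a packing over these permutations preserves its load and symmetrizes its law. For a symmetric packing every inner sum in (\ref{load}) equals $w_\pi$, so deleting coordinates of $t$ does not change the load. The {\em diagonal} packing with load $v\ge0$ is $v\P\times\delta_{(0,\ldots,0)}$.

\begin{lem}\label{Correct}
If $\pi$ is a symmetric packing of order $m$, there is an attainable distribution $Q$ with $\|Q-Q_\pi\|\le2m\,\E|w_\pi-1|$.
\end{lem}

\pf Write $w=w_\pi$, and multiply $\pi$ by $\min_j\min\{1,1/w(T^{t_j}\omega)\}$. The result is a symmetric packing with load $w'\le1$, and the mass removed is at most $m\,\E(w-1)_+$. Next add the diagonal packing with load $1-w'$, whose mass is at most $\E(1-w)+m\,\E(w-1)_+$. We obtain a symmetric packing $\pi'$ with load one, and $\|Q_{\pi'}-Q_\pi\|\le2m\,\E|w-1|$. Under the probability measure $\pi'$, each $T^{t_j}\omega$ has distribution $\P$. Thus $T^{t_1}\omega$ is a copy of $\bX$ for which the times $t_j-t_1$ are unbiased, and its values at these times have distribution $Q_{\pi'}$. \qed

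\subsection{Change of Measure for Independent Samples}

We need a quantitative form of the known fact that Glivenko--Cantelli classes are inherited by absolutely continuous measures.

\begin{lem}\label{Change}
For every probability measure $\rho\ll\mu$, every family $\F$, and all integers $K,m\ge1$,
\[
\E\,\Gamma_m(\F:\rho)\ \le\ K\,\E\,\Gamma_m(\F:\mu)+\|(\rho-K\mu)_+\|+4m^{-1/2}.
\]
\end{lem}

\pf Let $d_k(\nu)=k\,\E\,\Gamma_k(\F:\nu)$, with $d_0=0$. This sequence is subadditive, and $|d_{k+1}-d_k|\le1$. Write $\rho\wedge K\mu=b\nu$ with $\nu$ a probability measure, so that $1-b=\|(\rho-K\mu)_+\|$. There are probability measures $\nu',\nu''$ with
\[
\rho=b\nu+(1-b)\nu',\qquad\mu=(b/K)\nu+(1-b/K)\nu''.
\]
Draw $m$ points $Z_i$ from the first mixture. Let $I$ index those drawn from $\nu$, and let $N=|I|$. Then
\[
\sum_i(f(Z_i)-\rho f)=\sum_{i\in I}(f(Z_i)-\nu f)+\sum_{i\notin I}(f(Z_i)-\nu'f)+(N-mb)(\nu f-\nu'f),
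\]
so $d_m(\rho)\le\E d_N(\nu)+m(1-b)+\sqrt m$. Now draw $Km$ points from the second mixture, of which $N'$ come from $\nu$, and decompose the sum in the same way. Given the index set and the points drawn from $\nu$, the middle term has mean zero. Jensen's inequality therefore gives $d_{Km}(\mu)\ge\E d_{N'}(\nu)-\sqrt m$. Both $N$ and $N'$ have mean $mb$ and variance at most $m$, so $|\E d_N(\nu)-\E d_{N'}(\nu)|\le2\sqrt m$. Finally, $d_{Km}(\mu)\le Kd_m(\mu)$. \qed

\section{Outline of the Proof of Theorem \ref{Main}}\label{Out}

The theorem rests on three propositions. The first bounds the discrepancy in terms of $\sigma(\bX)$. The second turns certain events into families with large discrepancy. The third, which is the main step, shows that these events account for everything that cannot be extracted as an absolutely continuous exchangeable sample.

\subsection{The Upper Bound}

\begin{prop}\label{Up}
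For every $\epsilon>0$ there is $K<\infty$ such that, for every $m$, there is an $n$ with
\[
\E\,\Gamma_n(\F:\bX)\ \le\ \sigma(\bX)+\epsilon+K\,\E\,\Gamma_m(\F:\mu)\quad\mbox{for all families }\F.
\]
\end{prop}

\subsection{Thin Events}

\defn An event $H\subseteq\Omega$ is {\em $b$-thin} if there are $m\ge1$ and a Borel set $B\subseteq\X^m$ with $\mu^m(B)\le b^m$ such that, for almost every $\omega$ and every $t\in\Z^m$,
\[
T^{t_1}\omega,\ldots,T^{t_m}\omega\in H\quad\mbox{implies}\quad\omega_t\in B .
\]
The event $H$ is {\em thin} if it is $b$-thin for every $b>0$.

\begin{prop}\label{Thin}
If $H$ is thin, there is a family $\F$ of indicators of open sets with $\Gamma(\F:\mu)=0$ and $\Gamma(\F:\bX)\ge\P(H)$.
\end{prop}

\subsection{Decomposition of the Process}

\begin{prop}\label{Dec}
There is a number $s\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] Some attainable exchangeable sequence satisfies $\P\{D(\rho\|\mu)=\infty\}\le s$.
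\item[(b)] For every $\epsilon>0$ there is a thin event $H$ with $\P(H)\ge s-\epsilon$.
\end{enumerate}
\end{prop}

\section{Proof of Proposition \ref{Up}}\label{PfUp}

Choose an attainable exchangeable sequence $(Z_j)$ for which the event $J=\{\rho\ll\mu\}$ satisfies $\P(J^c)\le\sigma(\bX)+\epsilon$. By dominated convergence there is an integer $K$ with $\E[I_J\|(\rho-K\mu)_+\|]\le\epsilon$. Replacing $m$ by a multiple does not increase $\E\,\Gamma_m(\F:\mu)$, so we may assume $4m^{-1/2}\le\epsilon$.

By attainability and maximal coupling, we can define $\bX$, unbiased times $\tau_1,\ldots,\tau_m$, and $(\rho,Z_1,\ldots,Z_m)$ on one probability space so that
\[
\P\{X_\tau\ne(Z_1,\ldots,Z_m)\}\ \le\ \epsilon .
\]
None of these choices depends on $\F$. With $\hat\nu$ and $\kappa$ as in Lemma \ref{Avg}, define
\[
\kappa_1=\E[I_J\,\rho\mid\bX],\qquad\kappa_2=\E[I_{J^c}\,\hat\nu\mid\bX],\qquad G=\E\Big[I_J\sup_{f\in\F}|\hat\nu f-\rho f|\ \Big|\ \bX\Big].
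\]
Then $|\kappa f-\kappa_1f-\kappa_2f|\le G$ for all $f\in\F$. Given $\rho$ the $Z_j$ are i.i.d., so Lemma \ref{Change} yields
\be\label{Gbound}
\E G\ \le\ 3\epsilon+K\,\E\,\Gamma_m(\F:\mu).
\ee

Let $\bar\mu=\E[I_J\rho]$. As $\E\rho=\mu$, the measure $\mu-\bar\mu$ is non-negative and has mass $\P(J^c)$. For $f\in\F$, the number $(A_n\kappa_2)f$ lies between $0$ and $A_n\|\kappa_2\|$, and $(\mu-\bar\mu)f$ lies between $0$ and $\P(J^c)$. Their difference is at most the larger of these two bounds in absolute value. Consequently
\be\label{split}
\Gamma_n(\F:\bX)\ \le\ \P(J^c)+A_nG+\|\mu_n-A_n\kappa\|+\|A_n\kappa_1-\bar\mu\|+\big|A_n\|\kappa_2\|-\P(J^c)\big| .
\ee

The last three terms do not involve $\F$, and we claim that their expectations tend to zero. For the first this is Lemma \ref{Avg}, and for the third it is the ergodic theorem. For the second, note that the measure $\P(d\omega)\kappa_1(\omega,dx)$ is absolutely continuous with respect to $\P\times\mu$. If $r(\omega,x)$ is its density, then
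\be\label{vector}
\E\|A_n\kappa_1-\bar\mu\|\ =\ \int\E\big|A_nr(\cdot,x)-\E r(\cdot,x)\big|\,\mu(dx).
\ee
The integrand tends to zero for almost every $x$ by the ergodic theorem, and it is bounded by the integrable function $2\E r(\cdot,x)$. This proves the claim. For large $n$, (\ref{Gbound}) and (\ref{split}) now give the proposition with $5\epsilon$ in place of $\epsilon$. \qed

\section{Proof of Proposition \ref{Thin}}\label{PfThin}

For each $l\ge1$ choose an integer $m_l$ and a set $B_l\subseteq\X^{m_l}$ showing that $H$ is $5^{-l}$-thin. By outer regularity we may enlarge $B_l$ to an open set with $\mu^{m_l}(B_l)\le4^{-lm_l}$. Call $C\subseteq\X$ an {\em $l$-clique} if $C^{m_l}\subseteq B_l$. A Borel $l$-clique has $\mu(C)\le4^{-l}$. With probability one, the finite set
\[
W_n(\omega)\ =\ \{\omega_i:\ i\in[n],\ T^i\omega\in H\}
\]
is an $l$-clique for all $l$ and $n$.

Fix a countable base for the topology of $\X$. Let $\C_n$ be the countable collection of finite unions of basic sets that are $l$-cliques for every $l\le n$. Since $B_1,\ldots,B_n$ are open, $W_n$ is almost surely contained in a member of $\C_n$. There is therefore a {\em finite} subcollection $\C_n'\subseteq\C_n$ such that, with probability at least $1-1/n$, some member of $\C_n'$ contains $W_n$. Let $\F$ consist of the indicators of the sets in $\bigcup_n\C_n'$. Then
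\[
\E\,\Gamma_n(\F:\bX)\ \ge\ \P(H)-n^{-1}-4^{-n},
\]
and so $\Gamma(\F:\bX)\ge\P(H)$.

Now let $Y_1,Y_2,\ldots$ be i.i.d.\ with distribution $\mu$. Fix $l$, and for $n\ge1$ let $k=\lceil n/(lm_l)\rceil$. Suppose that some $l$-clique contains $Y_i$ for $km_l$ indices $i\le n$. Splitting these indices into $k$ consecutive groups gives $k$ disjoint tuples, each lying in $B_l$. By a union bound over sets of indices, this has probability at most
\[
2^n\,4^{-lm_lk}\ \le\ 2^{-n}.
\]
By the Borel--Cantelli lemma, for all large $n$ every $l$-clique has relative frequency at most $1/l+m_l/n$. All but finitely many of the sets defining $\F$ are $l$-cliques, and the strong law applies to the others. Hence $\Gamma(\F:\mu)\le1/l$ for every $l$. \qed

\section{Proof of Proposition \ref{Dec}}\label{PfDec}

\subsection{Maximal Packings}

The first step shows that the capacity left over by a maximal packing is supported on a $b$-thin event.

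\begin{lem}\label{Max}
Let $u:\Omega\to[0,1]$ be measurable, and let $c\ge1$ and $m\ge1$. There is a packing $\pi$ of order $m$ with $w_\pi\le u$ and $Q_\pi\le c^m\mu^m$ such that the event $\{w_\pi<u\}$ is $c^{-1}$-thin.
\end{lem}

\pf Call a packing feasible if it satisfies the two inequalities. Starting from zero, repeatedly add a packing that preserves feasibility and has at least half the supremal mass of such additions. The sum $\pi$ of all the additions is feasible. Its mass is at most one, so the masses added tend to zero. It follows that no non-zero packing can be added to $\pi$ without violating feasibility.

Let $q\le c^m$ be the density of $Q_\pi$ with respect to $\mu^m$. For $t\in\Z^m$, let $h_t$ be the density of the absolutely continuous part of the distribution of $X_t$. Let $N$ be a $\mu^m$-null Borel set that carries the singular parts of all these countably many distributions, and define
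\[
B\ =\ N\cup\{q=c^m\}.
\]
As $\int q\,d\mu^m\le1$, we have $\mu^m(B)\le c^{-m}$.

Suppose that $B$ does not witness the thinness of $\{w_\pi<u\}$. Then for some $t\in\Z^m$, $\eta>0$ and $L\ge1$, the event $V$ defined by the conditions
\[
(u-w_\pi)(T^{t_j}\omega)\ge\eta\ \mbox{ for all }j,\qquad\omega_t\notin N,\qquad q(\omega_t)\le c^m-\eta,\qquad h_t(\omega_t)\le L
\]
has positive probability. Consider the packing $(\eta/L)\,I_V\P\times\delta_t$. Its load is at most $\eta$ and vanishes where $u-w_\pi<\eta$. Its law has a density that is at most $\eta$ and vanishes where $q>c^m-\eta$. It can therefore be added to $\pi$, a contradiction. \qed

\subsection{Exchangeable Components}

\defn Let $w\ge0$ be an integrable function on $\Omega$, and let $\Lambda$ be a finite measure on the set of probability measures $\rho$ with $D(\rho\|\mu)<\infty$. The pair $(w,\Lambda)$ is a {\em component} if for every $k\ge1$ and $\delta>0$ there is a symmetric packing $\pi$ of order $k$ with
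\[
\E|w_\pi-w|+\Big\|Q_\pi-\int\rho^k\,\Lambda(d\rho)\Big\|\ <\ \delta .
\]
We call $w$ the load of the component, and $\E w=\|\Lambda\|$ its mass.

\medskip

Finite sums of components are components. So are countable sums with finite total mass, since their tails are small in norm.

\begin{lem}\label{Limit}
Let $u:\Omega\to[0,1]$, $a>0$ and $c\ge1$. Suppose that for infinitely many $m$ there is a packing $\pi_m$ of order $m$ with load at most $u$, law at most $c^m\mu^m$, and mass at least $a$. Then there is a component with load at most $u$ and mass $a$.
\end{lem}

\pf We may assume that each $\pi_m$ is symmetric and has mass exactly $a$. Let $R_m=Q_{\pi_m}/a$, and let $R_{m,k}$ be its marginal on $k$ coordinates. Relative entropy with respect to a product measure is superadditive over disjoint blocks of coordinates, so
\[
\lfloor m/k\rfloor\,D(R_{m,k}\|\mu^k)\ \le\ D(R_m\|\mu^m)\ \le\ m\log c+\log(1/a).
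\]
Thus $\limsup_mD(R_{m,k}\|\mu^k)\le k\log c$. In particular, for each $k$ the densities of the $R_{m,k}$ are uniformly integrable.

By the Dunford--Pettis theorem and a diagonal argument, there is a subsequence along which the loads $w_{\pi_m}$ converge weakly in $L^1(\P)$ to some $w$ and, for every $k$, the densities of $R_{m,k}$ converge weakly in $L^1(\mu^k)$ to the density of some $R^{(k)}$. Clearly $0\le w\le u$ and $\E w=a$. The distributions $R^{(k)}$ are symmetric and consistent. By de Finetti's theorem, $R^{(k)}=\int\rho^k\Lambda_0(d\rho)$ for a probability measure $\Lambda_0$. Relative entropy is weakly lower semicontinuous, so $D(R^{(k)}\|\mu^k)\le k\log c$ for all $k$. Lemma \ref{Ent} in the Appendix then shows that $D(\rho\|\mu)<\infty$ for $\Lambda_0$-almost every $\rho$.

Fix $k$. Deleting coordinates from $\pi_m$ gives a symmetric packing of order $k$ with load $w_{\pi_m}$ and law $aR_{m,k}$. By Mazur's theorem in $L^1(\P)\times L^1(\mu^k)$, convex combinations of these pairs converge in norm to $(w,aR^{(k)})$. Hence $(w,a\Lambda_0)$ is a component. \qed

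\begin{lem}\label{Complete}
If $(w,\Lambda)$ is a component with $w\le1$, then some attainable exchangeable sequence satisfies $\P\{D(\rho\|\mu)=\infty\}\le1-\E w$.
\end{lem}

\pf Add to $\Lambda$ the image of $(1-w)\P$ under $\omega\mapsto\delta_{\omega_0}$, obtaining a probability measure $\Lambda'$. Take a packing $\pi$ as in the definition of a component, and add the diagonal packing with load $1-w$. The sum is symmetric, its load is within $\delta$ of one in $L^1(\P)$, and its law is within $\delta$ of $\int\rho^k\Lambda'(d\rho)$. Letting $\delta\to0$ in Lemma \ref{Correct} shows that $\int\rho^k\Lambda'(d\rho)$ is attainable for every $k$. \qed

\subsection{Exhaustion}

Choose components $(w_i,\Lambda_i)$, $i\ge1$, in turn. At step $i$ require that $w_i\le1-\sum_{j<i}w_j$, and that the mass be at least half the supremum allowed by this constraint. Their sum is a component $(w,\Lambda)$ with $w\le1$. Let $u=1-w$ and $s=\E u$. Part (a) of Proposition \ref{Dec} follows from Lemma \ref{Complete}.

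The masses chosen tend to zero, so no component of positive mass has load at most $u$. For integers $c\ge2$ and $m\ge1$, let $w_{c,m}$ be the load of the packing that Lemma \ref{Max} provides for this $u$. By Lemma \ref{Limit}, $\E w_{c,m}\to0$ as $m\to\infty$ for each fixed $c$. Therefore $\P\{w_{c,m}=u>0\}\to0$. Given $\epsilon>0$, choose $m_c$ so that this probability is at most $\epsilon2^{-c}$, and let
\[
H\ =\ \bigcap_{c\ge2}\{w_{c,m_c}<u\}.
\]
A subevent of a $c^{-1}$-thin event is $c^{-1}$-thin, so $H$ is thin. Moreover, $\P(H)\ge\P\{u>0\}-\epsilon\ge s-\epsilon$. This proves part (b). \qed

\section{Proof of Theorem \ref{Main}}\label{PfMain}

Let $\gamma$ be the supremum in the theorem, and let $\gamma_0$ be the corresponding supremum over families of indicators of open sets. Proposition \ref{Up} implies $\Gamma(\F:\bX)\le\sigma(\bX)+\epsilon+K\,\Gamma(\F:\mu)$, so $\gamma\le\sigma(\bX)$. Let $s$ and $\rho$ be as in Proposition \ref{Dec}. Using Proposition \ref{Thin},
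\be\label{chain}
\sigma(\bX)\ \le\ \P\{\rho\not\ll\mu\}\ \le\ s\ \le\ \sup_{H\ \rm thin}\P(H)\ \le\ \gamma_0\ \le\ \gamma\ \le\ \sigma(\bX).
\ee
All these quantities are therefore equal, and the theorem follows. \qed

\medskip
\noindent{\bf Remark:} Display (\ref{chain}) gives a dual description of $\sigma(\bX)$ as the supremum of the probabilities of thin events. Unbiased times thus certify upper bounds on $\sigma(\bX)$, and thin events certify lower bounds.

\medskip
\noindent{\bf Proof of Corollary \ref{Equiv}:} By Theorem \ref{Main}, both (a) and (b) are equivalent to $\sigma(\bX)=0$. This implies (d) by Proposition \ref{Up}, and (d) clearly implies (a).

Suppose that $\sigma(\bX)=0$. Then $s=0$ in (\ref{chain}), so some attainable exchangeable sequence has $D(\rho\|\mu)<\infty$ almost surely. Thus $L(\rho)=\int\log^+(d\rho/d\mu)\,d\rho$ is finite almost surely. Choose $L_0>0$ with $\P\{L(\rho)>L_0\}\le\epsilon$, and let $c=\exp(L_0/\epsilon)$. When $L(\rho)\le L_0$, Markov's inequality gives $\rho^m\{d\rho^m/d\mu^m>c^m\}\le\epsilon$, and hence $\rho^m(B)\le c^m\mu^m(B)+\epsilon$ for all $B$. Averaging over $\rho$ and using attainability yields (c) with $3\epsilon$ in place of $\epsilon$.

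Conversely, assume (c) with $\epsilon<1$, and let $Q$ be the distribution of $X_\tau$. We may take $c\ge1$. The measure $Q'=Q\wedge c^m\mu^m$ has mass at least $1-\epsilon$. Multiplying the distribution of $(\bX,\tau)$ by $(dQ'/dQ)(\omega_t)$ gives a packing with law $Q'$ and load at most one. This can be done for every $m$, so Lemmas \ref{Limit} and \ref{Complete} show that $\sigma(\bX)\le\epsilon$. \qed

\section{Proof of Theorem \ref{Comp}}\label{PfComp}

Let $R_m$ be the symmetrized distribution of $(Y_1,\ldots,Y_m)$.

\subsection{Sufficiency}

Let $\psi(y)=\sup_{f\in\F}|m^{-1}\sum_jf(y_j)-\mu f|$, a bounded symmetric function on $\X^m$. For unbiased $\tau_1,\ldots,\tau_m$, Lemma \ref{Avg} and Jensen's inequality give
\[
\Gamma(\F:\bX)\ \le\ \E\sup_{f\in\F}|\kappa f-\mu f|\ \le\ \E\,\psi(X_\tau).
\]
If $R_m$ is attainable, it follows that $\Gamma(\F:\bX)\le\int\psi\,dR_m=\E\,\Gamma_m(\F:\bY)$. Now let $m\to\infty$.

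\subsection{Necessity}

Suppose that $\mu$ is non-atomic and that $R_m$ is not attainable for some $m$. We construct a family whose asymptotic discrepancy is larger on $\bX$ than on $\bY$.

\medskip
\noindent{\bf Separation.} Let $\lambda$ be a finite measure dominating $R_m$ and the distributions of $X_t$ for all $t\in\Z^m$. The attainable distributions form a closed convex subset of $L^1(\lambda)$. By the Hahn--Banach theorem and rescaling, there are a Borel function $h:\X^m\to[0,1]$ and a number $\beta$ with
\be\label{sep}
\int h\,dR_m\ <\ \beta\ \le\ \int h\,dQ\quad\mbox{for every attainable }Q.
\ee
By the Vitali--Carath\'eodory theorem we may replace $h$ by a lower semicontinuous majorant, with values in $[0,1]$, without disturbing (\ref{sep}). We may then symmetrize it. So assume that $h$ is symmetric and lower semicontinuous.

\medskip
\noindent{\bf A potential.} For $w\in L^1(\P)$ define
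\[
V(w)\ =\ \inf_\pi\Big\{\int h\,dQ_\pi+2m\,\E|w-w_\pi|\Big\},
\]
where $\pi$ ranges over all packings of order $m$. The functional $V$ is sublinear, and $0\le V(w)\le2m\,\E|w|$. Since $h$ is symmetric, we may restrict the infimum to symmetric packings. Lemma \ref{Correct} and (\ref{sep}) then give $V(1)\ge\beta$. By the Hahn--Banach theorem there is a linear functional bounded above by $V$ and equal to $V$ at the constant $1$. It has the form $w\mapsto\E[\phi w]$, where $|\phi|\le2m$ and $\E\phi\ge\beta$. Evaluating it at the loads of the packings $I_W\P\times\delta_t$, for arbitrary events $W$, shows that almost surely
\be\label{pot}
\frac1m\sum_{j=1}^m\phi(T^{t_j}\omega)\ \le\ h(\omega_t)\quad\mbox{for all }t\in\Z^m .
\ee

\noindent{\bf The family.} Choose $\eta\in(0,1)$ with $\int h\,dR_m+2\eta<\beta$, and let $M=m(2m+1)$. Consider functions of the form
\[
g\ =\ -M+\max_{i\in[n]}\,(q_i+M)I_{U_i},
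\]
where $n\ge1$, the $U_i$ belong to a countable base for $\X$, and the $q_i$ are rationals in $[-2m,2m+1]$. Let $\G$ be the countable set of such functions that satisfy
\be\label{gcond}
\mu g\le-M+\eta\qquad\mbox{and}\qquad\frac1m\sum_{j=1}^mg(y_j)\le h(y)+\eta\ \mbox{ for all }y\in\X^m .
\ee
We claim that for almost every $\omega$ and every $n$, some $g\in\G$ satisfies $g(\omega_i)\ge\phi(T^i\omega)$ for all $i\in[n]$.

To see this, choose rationals $q_i$ with $0\le q_i-\phi(T^i\omega)\le\eta/2$. Take neighborhoods $U_i$ of $\omega_i$ so small that $\mu g\le-M+\eta$, and that $h>h(\omega_t)-\eta/2$ on $U_{t_1}\times\cdots\times U_{t_m}$ for every $t\in[n]^m$. This is possible because $\mu$ is non-atomic and $h$ is lower semicontinuous. Let $y\in\X^m$. If some $y_j$ lies outside $\bigcup_iU_i$, then $\sum_jg(y_j)\le0$ by the choice of $M$. Otherwise there is $t\in[n]^m$ with $y_j\in U_{t_j}$ and $g(y_j)=q_{t_j}$ for all $j$, and (\ref{gcond}) follows from (\ref{pot}). This proves the claim.

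The claim gives $\E\,\Gamma_n(\G:\bX)\ge\beta+M-\eta$ for every $n$. On the other hand, (\ref{gcond}) and the bound $g\ge-M$ give $|m^{-1}\sum_jg(y_j)-\mu g|\le h(y)+M+\eta$ for all $g\in\G$. Hence
\[
\Gamma(\G:\bY)\ \le\ \int h\,dR_m+M+\eta\ <\ \beta+M-\eta\ \le\ \Gamma(\G:\bX).
\]
Rescaling $\G$ to take values in $[0,1]$ completes the proof. \qed

\subsection{Proof of Corollary \ref{Univ}}

Let $\bY$ be i.i.d.\ with marginal $\mu$, and now let $R$ be the symmetrized distribution of $(X_1,\ldots,X_m)$. By Theorem \ref{Comp}, (i) implies $\Gamma(\F:\bX)\le\Gamma(\F:\bY)$. For the reverse inequality it is enough to show that, under (ii), $R$ is attainable from $\bY$.

Let $q=dR/d\mu^m$, and let $\P'$ be the distribution of $\bY$. Define a packing for $\bY$ by averaging $q(\omega_t)\P'(d\omega)\times\delta_t$ over all $t\in[n]^m$ with distinct entries. This packing is symmetric and has law $R$. Its load $w_n$ is the average over $t$ of
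\[
q(\omega_0,\omega_{t_2-t_1},\ldots,\omega_{t_m-t_1}).
\]
Since $R$ has marginals $\mu$, each term has conditional mean one given $\omega_0$. For all but a fraction $O(1/n)$ of pairs $t,t'$, the two terms use disjoint sets of non-zero indices and are conditionally independent given $\omega_0$. For bounded $q$, Chebyshev's inequality then shows that $w_n-\E[w_n\mid\omega_0]\to0$ in $L^1$. The same holds for integrable $q$ by truncation, as this difference is linear in $q$ and has norm at most $2\int|q|\,d\mu^m$. Thus $w_n\to1$ in $L^1$, and Lemma \ref{Correct} shows that $R$ is attainable from $\bY$.

For the converse, note that an atom of $\mu$ would recur and produce a tie, so $\mu$ is non-atomic. By Theorem \ref{Comp}, (\ref{equal}) implies (i), and also that $R$ is attainable from $\bY$. A distribution attainable from $\bY$ vanishes on every $\mu^m$-null set of tuples with distinct entries. As $R$ is carried by tuples with distinct entries, (ii) follows. \qed

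\section{Applications and Examples}\label{Ex}

\subsection{Proof of Corollary \ref{Markov}}

Suppose first that $(X_0,X_t)$ is singular with respect to $\mu^2$ for every $t\ge1$. Then $\mu$ has no atoms, since atoms recur. A single $\mu^2$-null set therefore contains $(X_i,X_j)$ almost surely for all $i,j\in\Z$. Hence $\Omega$ is thin and $\sigma(\bX)=1$.

For the other case we follow the classical argument. Let $\Pi$ be the transition kernel, let $\Pi^t_*(x,\cdot)$ be the part of $\Pi^t(x,\cdot)$ that is singular with respect to $\mu$, and let $s_t(x)$ be its mass. Since $\mu\Pi=\mu$, the kernel preserves absolute continuity, and so
\[
s_{t+k}(x)\ \le\ \int s_k(y)\,\Pi^t_*(x,dy).
\]
Thus $s_t$ decreases to a limit $s_\infty$ satisfying $s_\infty\le\Pi_*^ts_\infty\le\Pi^ts_\infty$. By invariance and ergodicity, $s_\infty$ is almost everywhere equal to a constant $s$, and then $s\le s\,s_t$ almost everywhere. By hypothesis, $s_t<1$ on a set of positive measure for some $t$. Therefore $s=0$.

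Let $\bar\Pi_n=n^{-1}\sum_{t=1}^n\Pi^t$. For a probability measure $\nu\ll\mu$, the mean ergodic theorem gives $\|\nu\bar\Pi_n-\mu\|\to0$. As $s_t\to0$ almost everywhere, it follows that $\delta_n=\int\|\bar\Pi_n(x,\cdot)-\mu\|\,\mu(dx)\to0$. Take $\tau_1=0$, and let the increments $\tau_{j+1}-\tau_j$ be uniform on $[n]$, independent of each other and of $\bX$. Then $(X_{\tau_j})$ is a stationary chain with kernel $\bar\Pi_n$, and the distribution of its first $m$ terms is within $m\delta_n$ of $\mu^m$. Hence every $\mu^m$ is attainable, and $\sigma(\bX)=0$. \qed

\subsection{Proof of Corollary \ref{Gauss}}

We check the two conditions of Corollary \ref{Univ}.

(a) The spectral measure of an ergodic Gaussian process has no atoms \cite{CFS}. The covariance matrix of $(X_1,\ldots,X_m)$ is therefore non-singular, which gives (ii). By Wiener's lemma, the squared covariances tend to zero in Ces\`aro mean. Averaging over $t\in[n]^m$ shows that there are constant vectors $t$ for which all off-diagonal covariances of $X_t$ are arbitrarily small. Scheff\'e's lemma gives (i).

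(b) Domination implies that $L(S_0,\cdot)\ll\mu$ almost surely, which gives (ii). Let $\tau_1,\ldots,\tau_m$ be independent and uniform on $[n]$, and independent of both processes. Given $(S_i)$, the distribution of $X_\tau$ is within $m^2/n$ of the $m$-fold product of $\bar L_n=n^{-1}\sum_{i=1}^nL(S_i,\cdot)$. The argument used for (\ref{vector}) shows that $\E\|\bar L_n-\mu\|\to0$, which gives (i). \qed

\subsection{Three Examples}

\noindent{\bf Example 1.} This example shows why the characterization involves mixtures and path-dependent times. Let $(\xi_{i,j})_{i,j\in\Z}$ be independent and uniform on $[0,1]$, and let $(b_i)$ be independent fair bits. Put $X_i=(b_i,W_i)$, where $W_i$ is the row $(\xi_{i,i+k})_{k\in\Z}$ if $b_i=0$, and the column $(\xi_{i+k,i})_{k\in\Z}$ if $b_i=1$. Let $0=\tau_1<\tau_2<\cdots$ be the successive times at which $b_i=b_0$. These times are unbiased, because first return maps preserve measure. Given $b_0$, the $X_{\tau_j}$ are i.i.d.\ with distribution $\mu$ conditioned on the value of the bit. Thus $\sigma(\bX)=0$.

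However, every row meets every column, so any two observations with different bits share an entry. This is a $\mu^2$-null event, and hence $\mu^2$ is not attainable. For times independent of $\bX$, the distribution of $X_\tau$ has singular mass at least $1-2^{1-m}$.

\medskip
\noindent{\bf Example 2.} The singularity can take any value $s\in(0,1)$. Let $\theta_i=\theta_0+i\alpha$ be a stationary irrational rotation of the circle, and let $(b_i)$ be independent bits with mean $s$. Put $X_i=\theta_i$ if $b_i=1$, and let $X_i$ be a fresh uniform point otherwise. The bits are almost surely determined by $\bX$. The event $\{b_0=1\}$ is thin, because the corresponding observations lie in one orbit, so $\sigma(\bX)\ge s$. When $b_0=0$, take the $\tau_j$ to be the successive non-negative times with $b_i=0$; otherwise take them all to be zero. The resulting exchangeable sequence shows that $\sigma(\bX)\le s$.

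\medskip
\noindent{\bf Example 3.} The criteria can locate a threshold among processes that are not strongly mixing. Let $2\le N_1\le N_2\le\cdots$ be integers, let the variables $\xi_i^k$ be independent and uniform on $[N_k]$, and put
\[
X_i\ =\ (\xi^k_i,\ \xi^k_{i+k})_{k\ge1}.
\]
Observations $k$ steps apart share one symbol, at level $k$. For distinct times $t_1,\ldots,t_m$, the density $L_t$ of $X_t$ with respect to $\mu^m$ equals $\prod_{i<j}N_{|t_i-t_j|}$ on the set where the corresponding symbols match, and is zero elsewhere.

{\em If $\log N_k=o(\log k)$, then (\ref{equal}) holds.} Let $q_n$ be the average of $L_t$ over $t\in[n]^m$ with distinct entries. Under $\mu^m$, the functions $L_t$ and $L_{t'}$ are independent unless $t$ and $t'$ have a lag in common, which happens for a fraction $O(1/n)$ of pairs. Hence $\int q_n^2\,d\mu^m\le1+O(N_n^{m^2}/n)\to1$. Thus $\mu^m$ is attainable, and Corollary \ref{Univ} applies.

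{\em If $N_k\ge k^a$ for some $a>0$, then $\sigma(\bX)=1$.} Let $B_m$ consist of the tuples that have a repeated entry or lie in some set $\{L_t>0\}$. Almost surely it contains $X_t$ for every $t\in\Z^m$. For $t_1<\cdots<t_m$ with gaps $g_i=t_{i+1}-t_i$, we have $(t_j-t_i)^3\ge g_i\,g_{j-1}(j-i)$ whenever $i<j$. Each gap occurs $m$ times in the product of these inequalities. Summing over the gaps and the orderings of the times gives, for $m>3/a$,
\[
\mu^m(B_m)\ \le\ m!\,\Big(\sum_{g\ge1}g^{-am/3}\Big)^{m-1}\,2^{-a(m-1)(m-2)/6}.
\]
This tends to zero faster than any exponential, so $\Omega$ is thin.

\appendix
\section{Appendix}

The following property of mixtures is standard. We include a proof for the reader's convenience.

\begin{lemref}\label{Ent}
Let $(Z_j)$ be exchangeable with directing measure $\rho$, and let $R^{(k)}$ be the distribution of $(Z_1,\ldots,Z_k)$. If $D(R^{(k)}\|\mu^k)\le kC$ for all $k$, then $\E\,D(\rho\|\mu)\le C$.
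\end{lemref}

\pf Let $\xi$ be a Borel partition of $\X$ with $r$ cells, and define $D_\xi(\nu)=\sum_{A\in\xi}\nu(A)\log(\nu(A)/\mu(A))$. Let $\hat\nu_k$ be the empirical measure of a $k$-tuple. Its restriction to $\xi$ takes at most $(k+1)^r$ values, and under $\mu^k$ each value $\nu$ has probability at most $e^{-kD_\xi(\nu)}$. Hence $\int e^{kD_\xi(\hat\nu_k)}d\mu^k\le(k+1)^r$. We now use the convexity of $D_\xi$, followed by the inequality $\int g\,dR\le D(R\|\mu^k)+\log\int e^g\,d\mu^k$, to obtain
\[
\E\,D_\xi(\rho)\ \le\ \int D_\xi(\hat\nu_k)\,dR^{(k)}\ \le\ C+\frac{r\log(k+1)}{k}.
\]
Letting $k\to\infty$ gives $\E\,D_\xi(\rho)\le C$. Along a refining sequence of partitions that generates the Borel sets, $D_\xi(\rho)$ increases to $D(\rho\|\mu)$. The lemma follows by monotone convergence. \qed

\end{document}
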